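\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}
\title{Matching for Kaprekar's digitaddition map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The digitaddition map adds to a positive integer the sum of its digits. In base 10 every orbit is conjectured to meet the orbit of $1$, $3$ or $9$. We prove that in any base the orbits of $n$ and $n+D$ meet after equally many steps for almost all $n$, unless a congruence forbids it, and that the number of exceptions up to $X$ is at least of order $X/\log X$. We use this to show that the orbits starting below $X$ fall into $o(\log^*X)$ merging classes, where $\log^*$ is the iterated logarithm. We do not settle the conjecture, but we prove it for all starting values up to $10^{10^{10^{100}}}$.
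\end{abstract}
\maketitle

\section{Introduction}
For a non-invertible map it can happen that the orbits of two nearby points eventually coincide. In the theory of interval maps this is called matching. For $\alpha$-continued fractions it occurs for almost every parameter, although the exceptional set has full dimension, see \cite{NN08,CT12}. The same question has been asked for maps of the integers. It is studied for the Collatz map and its relatives in \cite{Gao93,PT26}, and for the map $n\mapsto n+\tau(n)$, with $\tau$ the divisor function, in \cite{Li26}.

\vskip .2cm
This article concerns one of the oldest examples. Fix a base $b\ge2$ and let $s(n)$ be the sum of the base $b$ digits of $n$. The \emph{digitaddition map} is
\[ f:\N\to\N,\qquad f(n)=n+s(n).\]
Kaprekar studied it in the 1950s and 1960s, see \cite{Kap63,Gar88}. Stolarsky \cite{Sto76} found the growth rate of its orbits in base 2 and collected references going back to 1914. The integers with no preimage or with several preimages are treated in \cite{Zan82,AS22}.

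Two integers $n,n'$ \emph{merge} if $f^i(n)=f^j(n')$ for some $i,j\ge0$. This is an equivalence relation, and we call its classes \emph{rivers}. Since
\begin{equation}\label{q:double}
f(n)\equiv 2n \pmod{b-1},
\end{equation}
in base 10 the number $\gcd(n,9)$ is constant on each river. This gives Kaprekar's three types of orbits. It is conjectured that each type is a single river, so that every positive integer merges with $1$, $3$ or $9$. The statement appears without proof in \cite{BIO99}, for example.

Let $R(X)$ be the number of rivers that meet $[1,X]$. Each of them contains an orbit that jumps over $X$, which gives $R(X)=O(\log X)$. We have not found a better bound in the literature. For $n\mapsto n+\tau(n)$ a crossing argument of this kind gives the logarithmic bound in \cite{Li26}.

\vskip .2cm
We say that $n$ and $n'$ \emph{match} if $f^k(n)=f^k(n')$ for some $k\ge0$. This too is an equivalence relation, and it is finer than merging. For an integer $D\ge1$ the \emph{exceptional set} is
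\[ \mathcal E_D=\{n\in\N : n \text{ and } n+D \text{ do not match}\}.\]
By \eqref{q:double} we have $\mathcal E_D=\N$ unless $D$ is divisible by the odd part of $b-1$. Our first result says that for almost all $n$ this is the only obstruction.

\begin{thm}\label{t:matching}
Let $b\ge2$ and let $D\ge1$ be divisible by the odd part of $b-1$. Then $\mathcal E_D$ has natural density zero. On the other hand, there is a constant $c=c(b,D)>0$ such that $\#(\mathcal E_D\cap[1,X])\ge cX/\log X$ for all large $X$.
\end{thm}

In base 10, for any fixed $W$, the numbers $n,n+9,\ldots,n+9W$ therefore lie in one river for almost all $n$. A version of Theorem~\ref{t:matching} for short intervals leads to a bound on the number of rivers. Let $\log^*X$ be the number of times the natural logarithm has to be applied to $X$ to obtain a value at most 1.

\begin{thm}\label{t:rivers}
In every base, $R(X)=o(\log^*X)$ as $X\to\infty$. In base $10$, every positive integer $n\le 10^{10^{10^{100}}}$ merges with $1$, $3$ or $9$.
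\end{thm}

These results fall short of the conjecture. In particular we do not prove that $R(X)$ is bounded.

\vskip .2cm
Section~\ref{s:prelim} contains the facts on digits and carries that we need, and shows that a Markov chain built from the carries is absorbed at 0. In Section~\ref{s:matching} we prove that the difference of two nearby orbits follows this chain, which gives Theorem~\ref{t:matching}. Theorem~\ref{t:rivers} is proved in Section~\ref{s:rivers}.

\section{Preliminaries}\label{s:prelim}
Throughout we write $m=b-1$ and $e(y)=e^{2\pi i y}$. Digit positions are numbered from 0, starting with the least significant digit.

\subsection{Blocks}
For integers $t,x\ge0$ set
\[ f_t(x)=x+t+s(x).\]
On a \emph{block} $Pb^\ell+[0,b^\ell)$ with $s(P)=t$ we have $f(Pb^\ell+x)=Pb^\ell+f_t(x)$, and all steps of $f$ have length between $t$ and $t+m\ell$. Hence
\begin{equation}\label{q:block}
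f^k(Pb^\ell+x)=Pb^\ell+f_t^k(x)\qquad\text{if } x\ge0 \text{ and } x+k(t+m\ell)\le b^\ell .
\end{equation}

\subsection{Carries}
The limit distribution of $s(n+d)-s(n)$ was introduced by B\'esineau \cite{Bes72}. As in \cite{HJR24}, we describe it on the ring $\Z_b$ of $b$-adic integers with Haar measure, for which the digits are independent and uniformly distributed.

For $z\in\Z_b$ let $[z]_J\in[0,b^J)$ be its residue modulo $b^J$. If $d\in\Z$ and $0\le[z]_J+d<b^J$ for some $J$, put
\[ \Delta(z,d)=s([z]_J+d)-s([z]_J).\]
This does not depend on the choice of $J$. For fixed $d$ the function $\Delta(\cdot,d)$ is defined and locally constant on an open set of full measure, and $\Delta(z,d)\equiv d\pmod m$. If $z$ and $z+d$ are non-negative integers, then $\Delta(z,d)=s(z+d)-s(z)$. The first part of the next lemma is well known.

\begin{lem}\label{l:carries}
Let $d$ be a positive multiple of $m$ and let $Z$ be Haar distributed on $\Z_b$.
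\begin{itemize}
\item[(i)] The variable $\Delta(Z,d)$ is integrable with mean $0$, and $\Delta(Z,-d)$ has the same law as $-\Delta(Z,d)$.
\item[(ii)] The event $d+\Delta(Z,d)\le0$ has positive probability. Conditionally on this event, $d+\Delta(Z,d)=-mj$ with probability $(1-1/b)\,b^{-j}$, for each $j\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $C$ be the number of carries in the addition of $Z$ and $d$, so that $\Delta(Z,d)=s(d)-mC$. A carry into position $j$ occurs exactly when $[Z]_j+[d]_j\ge b^j$. Therefore
\[ \EE C=\sum_{j\ge1}\frac{[d]_j}{b^j}=\frac{s(d)}m .\]
Together with the identity $\Delta(z,-d)=-\Delta(z-d,d)$ this gives (i).

Suppose that $d$ has $\nu$ digits and let $c_0=(d+s(d))/m$, so that $d+\Delta(Z,d)=-m(C-c_0)$. The number $c_0$ is an integer, and $c_0>(b^{\nu-1}-1)/(b-1)\ge\nu-1$. So $c_0\ge\nu$. Condition on the first $\nu$ digits of $Z$. They determine the number $c'\le\nu$ of carries out of the positions $0,\ldots,\nu-1$. If there is no carry out of position $\nu-1$, then $C=c'<c_0$. With positive probability there is such a carry. Then $C=c'+G$, where $G$ is the number of consecutive digits of $Z$ equal to $m$ from position $\nu$ on. We have $\PP(G\ge j)=b^{-j}$ and $c'\le c_0$. Given $C\ge c_0$, the variable $C-c_0$ thus has the law of $G$. This proves (ii).
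\end{proof}

Let $Z_0,Z_1,\ldots$ be independent and Haar distributed. For $D\in\Z$ define a Markov chain by
\begin{equation}\label{q:chain}
Y_0=D,\qquad Y_{i+1}=Y_i+\Delta(Z_i,Y_i).
\end{equation}
The state 0 is absorbing. Put $p_k(D)=\PP(Y_k\ne0)$.

\begin{prop}\label{p:absorbed}
If $D$ is divisible by the odd part of $m$, then $\lim_{k\to\infty}p_k(D)=0$.
\end{prop}

\begin{proof}
Since $Y_i\equiv2^iD\pmod m$, the chain enters $m\Z$ after a bounded number of steps and stays there. By the Markov property and the symmetry in Lemma~\ref{l:carries}(i), we may assume that $D$ is a positive multiple of $m$.

Let $\rho=\min\{i: Y_i\le0\}$. By Lemma~\ref{l:carries}(ii) the negative part of $Y_{i\wedge\rho}$ has expectation
\[ \PP(\rho\le i)\sum_{j\ge0}mj\,(1-1/b)\,b^{-j}\le1 .\]
Its positive part is at most $2^iD$. So $(Y_{i\wedge\rho})$ is integrable, and by Lemma~\ref{l:carries}(i) it is a martingale. It follows that $\EE|Y_{i\wedge\rho}|\le D+2$, so the martingale converges almost surely. Being integer valued, it is eventually constant. The chain cannot stay forever in a positive state, since it leaves that state with a fixed positive probability at each step. Hence $\rho<\infty$ almost surely.

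By Lemma~\ref{l:carries}(ii) we have $\PP(Y_\rho=0)=1-1/b$, whatever the value of $D$. If $Y_\rho<0$, the same argument applies with the signs reversed. The probability of $r$ successive sign changes without absorption is therefore $b^{-r}$, and the chain reaches 0 almost surely.
\end{proof}

\section{Matching for almost all integers}\label{s:matching}
In this section we show that finitely many consecutive points of a typical orbit behave like the independent variables $Z_i$ in \eqref{q:chain}.

Let $T$ be an integer tending to infinity along some sequence. Put $L=\lceil3\log_bT\rceil$ and let $Q$ be the largest power of $b$ not exceeding $T^{1/3}$. For each term of the sequence let $t$ be a random variable with values in $\{0,\ldots,T\}$. We call $t$ \emph{well spread} if the total variation distance between the law of $t \bmod Q$ and the uniform law tends to 0. In the next two statements $t$ is well spread, $x$ is uniformly distributed on $\{0,\ldots,b^L-1\}$ and independent of $t$, and
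\[ x_j=f_t^j(x).\]

The proof of the following lemma controls the digit sums along a progression through separated groups of digits. Spiegelhofer and Stoll \cite{SS20} used a construction of this kind to prescribe digit sums along exact arithmetic progressions.

\begin{lem}\label{l:equi}
Fix $k\ge1$ and a power $q$ of $b$. As $T\to\infty$, the law of $(x_0,\ldots,x_k)\bmod q$ converges to the uniform law on $(\Z/q\Z)^{k+1}$.
\end{lem}

\begin{proof}
Let $(h_0,\ldots,h_k)$ be a non-zero vector modulo $q$, and put
\[ \chi(t,x)=e\big((h_0x_0+\cdots+h_kx_k)/q\big).\]
We need to show that $\EE\chi\to0$. If the last non-zero entry of the vector is $h_0$, this holds because $x\bmod q$ is uniform. If it is $h_1$, condition on $x$ and use that $x_1=x+t+s(x)$ and that $t\bmod q$ is asymptotically uniform. So assume that the last non-zero entry is $h_{i+1}$, with $1\le i\le k-1$.

Fix a power $B$ of $b$ with $B\ge\max\{b^2,k+2\}$ and let $A=\lfloor\frac18\log_BQ\rfloor$. Then $A\to\infty$, and $B^{8A}$ divides both $Q$ and $b^L$. Since $f_t(y)\le2y+T$, we have $s(x_j)=O(\log T)$ for $j\le k$. Hence, for large $T$ and all values of $t$ and $x$,
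\begin{equation}\label{q:progression}
x_j=x+jt+\sigma_j\quad\text{with } 0\le\sigma_j<B^{4A}\qquad(0\le j\le k).
\end{equation}
We may also assume that $q$ divides $B^{4A}$.

Call a position $a\in\{4A,4A+4,\ldots,8A-4\}$ \emph{marked} if the base $B$ digits of $t$ in positions $a,a+1,a+2,a+3$ are $(0,1,0,0)$, and those of $x$ are
\[ (0,B-i,0,m)\qquad\text{or}\qquad(0,B-i,m,0).\]
If $t\bmod Q$ were exactly uniform, the $A$ positions would be marked independently, each with probability $2B^{-8}$. Since $t$ is well spread, the number $M$ of marked positions tends to infinity in probability.

Let $x'$ be obtained from $x$ by putting the first of the two patterns at every marked position, and write $x'_j=f_t^j(x')$. Let $S$ be the set of marked positions at which $x$ has the second pattern. Then
\[ x=x'+\delta,\qquad \delta=\sum_{a\in S}\big(mB^{a+2}-mB^{a+3}\big)\equiv0\pmod q .\]
The pair $(t,x')$ determines the marked positions, and conditionally on this pair $S$ is a uniformly distributed subset of them.

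Let $a$ be marked and $0\le j\le i$. Applying \eqref{q:progression} to $x'$ gives
\[ x'_j\equiv r+(B-i+j)B^{a+1}+mB^{a+3}\pmod{B^{a+4}},\qquad 0\le r<(j+2)B^a\le B^{a+1}.\]
So the base $B$ digits of $x_j'$ in positions $a+2,a+3$ are $(0,m)$ if $j<i$, and $(1,m)$ if $j=i$. For each $a\in S$, adding $\delta$ replaces these digits by $(m,0)$ and $(b,0)$, respectively. No other digits change. As $B$ is a power of $b$, the value of $s$ at an integer is the sum of its values at the base $B$ digits. Therefore
\[ s(x'_j+\delta)=s(x'_j)\quad(j<i),\qquad s(x'_i+\delta)=s(x'_i)-m\,\#S.\]
By induction on $j$ we obtain $x_j=x'_j+\delta$ for $j\le i$, and then $x_{i+1}=x'_{i+1}+\delta-m\,\#S$. Thus
\[ \chi(t,x)=\chi(t,x')\,\zeta^{\#S},\qquad \zeta=e(-mh_{i+1}/q).\]
Here $\zeta\ne1$, because $m$ is coprime to $q$. Averaging over $S$ gives
\[ |\EE\chi|\le\EE\,\Big|\frac{1+\zeta}2\Big|^M\longrightarrow0.\qedhere\]
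\end{proof}

\begin{prop}\label{p:limit}
For fixed $k,D\ge1$ we have $\PP\big(f_t^k(x)\ne f_t^k(x+D)\big)\to p_k(D)$ as $T\to\infty$.
\end{prop}

\begin{proof}
The recursion \eqref{q:chain} expresses $Y_k$ as a function $\Phi(Z_0,\ldots,Z_{k-1})$, which is defined and locally constant on an open subset of $\Z_b^k$ of full measure. The differences $D_j=f_t^j(x+D)-x_j$ satisfy $D_0=D$ and
\[ D_{j+1}=D_j+s(x_j+D_j)-s(x_j)=D_j+\Delta(x_j,D_j).\]
Hence $D_k=\Phi(x_0,\ldots,x_{k-1})$. Given $\eta>0$, choose a power $q$ of $b$ so large that the residue classes modulo $q$ on which $\Phi$ is defined and constant have total measure at least $1-\eta$. By Lemma~\ref{l:equi},
\[ \limsup_{T\to\infty}|\PP(D_k\ne0)-p_k(D)|\le\eta.\]
As $\eta$ is arbitrary, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:matching}]
Fix $k$ and let $X\to\infty$. Put $T=m(\lfloor\log_bX\rfloor+1)$ and $K=\lfloor\frac12\log_bX\rfloor$, and let $n$ be a uniformly distributed integer in $[0,b^K\lfloor X/b^K\rfloor)$. This interval has length $X-o(X)$. Write $n=Pb^L+x$ with $0\le x<b^L$, and let $t=s(P)\le T$. For large $X$ we have $L<K$. Then $x$ is uniform and independent of $t$, and $t$ is the sum of $K-L$ independent uniform digits and a further independent term. For $h\not\equiv0\pmod Q$ this gives
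\[ |\EE\,e(ht/Q)|\le\Big(\frac{b-2+|1+e(h/Q)|}b\Big)^{K-L}\le\exp\Big(-\frac{c_1(K-L)}{Q^2}\Big)\le\exp(-c_2T^{1/3}),\]
with $c_1,c_2>0$ depending only on $b$. Summing over $h$ shows that $t$ is well spread.

Since $b^L\ge T^3$, with probability $1-o(1)$ the identity \eqref{q:block} applies to both $x$ and $x+D$. By Proposition~\ref{p:limit} the set
\begin{equation}\label{q:kset}
\{n\in\N: f^k(n)\ne f^k(n+D)\}
\end{equation}
has natural density $p_k(D)$. It contains $\mathcal E_D$ for every $k$, so $\mathcal E_D$ has density zero by Proposition~\ref{p:absorbed}.

\vskip .2cm
For the lower bound let $1\le y\le X$. Two of the numbers $y,f(y),\ldots,f^D(y)$ are congruent modulo $D$, say $u<v$. They do not match, because they are distinct points of one strictly increasing orbit. Since matching is transitive, one of $u,u+D,\ldots,v-D$ lies in $\mathcal E_D$. So $\mathcal E_D$ meets the interval $[y,f^D(y)]$. This interval has length $O_{b,D}(\log X)$, and $y$ was arbitrary.
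\end{proof}

\begin{rem}
Zannier \cite{Zan82} studied the density of the self numbers, which form the complement of $f(\N)$. The proof above shows that the upper density of $f^k(\N)$ is at most $p_k(m)$, and so tends to 0. Indeed, if $y$ is the least preimage of a given integer under $f^k$, then either $y\le m$ or $y-m$ lies in the set \eqref{q:kset} with $D=m$.
\end{rem}

\section{The number of rivers}\label{s:rivers}
To count rivers we follow a finite family of orbits to a block in which the steps are short. We say that the family \emph{gathers at} $(t,\ell)$ if there is an integer $P$ with $s(P)=t$ such that each of its orbits has a point in
\[ Pb^\ell+[0,\,t-1+m\ell).\]

\begin{lem}\label{l:gather}
Any family of orbits starting below $b^\ell$ gathers at $(1,\ell)$. If a family gathers at $(t,\ell)$, and if $1\le\ell'<\ell$ satisfies $t-1+m\ell\le b^{\ell'}$, then it gathers at $(t+1,\ell')$.
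\end{lem}

\begin{proof}
The last point of an orbit below $b^\ell$ has digit sum at most $m\ell$, which gives the first statement with $P=1$. For the second, each orbit has a point in $Pb^\ell+[0,b^{\ell'})$. Its last point in this interval has digit sum at most $t+m\ell'$, so the next one lies in $Pb^\ell+b^{\ell'}+[0,t+m\ell')$. Finally, $s(Pb^{\ell-\ell'}+1)=t+1$.
\end{proof}

Each application of the lemma replaces $\ell$ by about $\log_b\ell$ and adds only 1 to $t$. This alone gives $R(X)=O(\log^*X)$. Matching provides the further saving.

\begin{prop}\label{p:logstar}
In every base, $R(X)=o(\log^*X)$.
\end{prop}

\begin{proof}
Fix an integer $W\ge1$. By Proposition~\ref{p:absorbed} there is a $k$ with
\begin{equation}\label{q:choicek}
p_k(m)+p_k(2m)+\cdots+p_k(Wm)<1/W.
\end{equation}
Let $X$ be large and put $H=2\log^*X+1$. From each river that meets $[1,X]$ choose one orbit starting in $[1,X]$. These $R(X)$ orbits are pairwise disjoint.

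Define $\ell_0=2H$ and $\ell_{i+1}=\lfloor(b^{\ell_i}-H)/m\rfloor$. For large $H$ we have $\ell_{i+1}\ge(3/2)^{\ell_i}>\ell_i$ and $\ell_{i+2}\ge e^{\ell_i}$ for all $i$, so that $\ell_{H-1}\ge X$. By Lemma~\ref{l:gather} the chosen orbits gather at $(1,\ell_{H-1})$, then at $(2,\ell_{H-2})$, and so on up to $(H,\ell_0)$. Thus there is a block $Pb^{2H}+[0,b^{2H})$ with $s(P)=H$ such that each of the orbits has a point among its first $3mH$ elements. All steps in this block have length at most $3mH$.

Now take $T=2H$, with $L$ as in Section~\ref{s:matching}. The uniform distribution on $\{H+1,\ldots,2H\}$ is well spread. By Proposition~\ref{p:limit} and \eqref{q:choicek}, this range contains a value $t$ for which all but at most $2b^L/W$ of the integers $x\in[0,b^L)$ satisfy
\begin{equation}\label{q:good}
f_t^k(x)=f_t^k(x+m)=\cdots=f_t^k(x+Wm).
\end{equation}
Let $V$ be the integer whose expansion consists of $t-H$ ones. Then $1\le V<b^H\le b^{2H-L}$, and
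\[ \mathcal B=Pb^{2H}+Vb^L+[0,b^L)\]
is a block, contained in the previous one, whose prefix has digit sum $t$. Since $b^L\ge8H^3>3mH$, each chosen orbit enters $\mathcal B$ within its first $3mH$ elements. The steps in $\mathcal B$ have length at most $t+mL\le3H$. So each orbit has at least $b^L/(4H)$ points in $\mathcal B$.

Call $n\in\mathcal B$ \emph{good} if it matches all of $n+m,\ldots,n+Wm$. By \eqref{q:block} and \eqref{q:good}, at most $3b^L/W$ elements of $\mathcal B$ are not good. If a good $n$ lies on a chosen orbit, then none of $n+m,\ldots,n+Wm$ does. They cannot lie on the same orbit, since $s(n)\ge t>Wm$, and they cannot lie on another one, since they belong to the river of $n$. Hence any $Wm$ consecutive integers contain at most $m$ good points of the chosen orbits, one for each residue modulo $m$. Counting the points of these orbits in $\mathcal B$ gives
\[ R(X)\,\frac{b^L}{4H}\le\frac{3b^L}W+\frac{b^L}W+m\le\frac{5b^L}W .\]
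So $R(X)\le20H/W$ for all large $X$. Since $W$ was arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rivers}]
The first statement is Proposition~\ref{p:logstar}. For the second let $b=10$ and
\[ \ell_4=3,\qquad\ell_3=110,\qquad\ell_2=10^{109},\qquad\ell_1=10^{\ell_2-1}.\]
Then $t-1+9\ell_t\le10^{\ell_{t+1}}$ for $t=1,2,3$. By Lemma~\ref{l:gather}, the family of all orbits starting below $10^{\ell_1}$ gathers at $(4,3)$. That is, there is a $P$ with $s(P)=4$ such that each of these orbits contains a point $1000P+x$ with $0\le x<30$. As long as $x<1000$, the map $f$ acts on such points through $f_4(x)=x+4+s(x)$.

Table~\ref{t:orbits} lists segments of orbits of $f_4$. Every $x<30$ occurs in it, and all entries are below 1000. Within each of the three groups, every segment after the first ends at a point of an earlier segment. So at most three rivers meet $[1,10^{\ell_1})$. By \eqref{q:double} the numbers $1$, $3$ and $9$ lie in different rivers. Since $\ell_1>10^{10^{100}}$, the proof is complete.
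\end{proof}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|p{0.76\textwidth}}
$\gcd(x+4,9)$ & Segments of orbits of $f_4$\\
\hline
1 & 0, 4, 12, 19, 33, 43, 54, 67, 84, 100, 105, 115, 126, 139, 156, 172, 186, 205, 216, 229, 246, 262, 276, 295, 315, 328, 345, 361, 375, 394, 414, 427, 444, 460, 474, 493, 513, 526, 543, 559, 582, 601, 612, 625, 642, 658, 681, 700, 711.\\
 & 1, 6, 16, 27, 40, 48, 64, 78, 97, 117, 130, 138, 154, 168, 187, 207, 220, 228, 244, 258, 277, 297, 319, 336, 352, 366, 385, 405, 418, 435, 451, 465, 484, 504, 517, 534, 550, 564, 583, 603, 616, 633, 649, 672, 691, \textbf{711}.\\
 & 3, 10, 15, 25, 36, 49, 66, 82, 96, \textbf{115}.\\
 & 7, 18, 31, 39, 55, 69, 88, 108, 121, 129, 145, 159, 178, 198, \textbf{220}.\\
 & 9, 22, 30, 37, 51, 61, 72, 85, 102, 109, 123, 133, 144, 157, 174, 190, 204, 214, 225, 238, 255, 271, 285, 304, \textbf{315}.\\
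 & 13, 21, 28, 42, 52, 63, 76, 93, \textbf{109}.\\
 & 24, 34, 45, 58, 75, 91, \textbf{105}.\\
\hline
3 & 2, 8, 20, 26, 38, 53, 65, 80, 92, 107, 119.\\
 & 11, 17, 29, 44, 56, 71, 83, 98, \textbf{119}.\\
\hline
9 & 5, 14, 23.
\end{tabular}
\vskip .2cm
\caption{Orbits of $f_4$ in base 10. Points where a segment joins an earlier one are in bold.}
\label{t:orbits}
\end{table}

\begin{rem}
Two things separate these results from the conjecture. First, Proposition~\ref{p:limit} concerns typical pairs at a fixed distance. Two given orbits need not be typical, and their distance may be comparable to the length of a step. Second, integers such as $1$ and $2$ are of the same type but incongruent modulo 9, and such pairs can only merge after different numbers of steps. Our proofs capture this kind of merging only through the finite computation in Table~\ref{t:orbits}.
\end{rem}

\end{document}
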